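\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,xspace}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mypar}[1]{\medskip\noindent{\sffamily\bfseries #1.}~}
\newcommand{\TRICONJ}{\textsc{Triangle Detection Conjecture}\xspace}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gdir}{G^{\rightarrow}}
\newcommand{\NN}{\mathbb{N}}
\DeclareMathOperator{\LICL}{LICL}
\DeclareMathOperator{\Aut}{Aut}

\title{Homomorphism Counting in Bounded Degeneracy Graphs:\\ A Short Proof via Dominating Cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
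\maketitle

\begin{abstract}
For which fixed patterns $H$ can $H$-homomorphisms be counted in near-linear time in graphs of bounded degeneracy? Bera, Pashanasangi, and Seshadhri showed that, under the Triangle Detection Conjecture, these are exactly the patterns with no induced cycle of length six or more. The known proofs of the algorithmic direction go through DAG tree decompositions or the structure theory of acyclic hypergraphs.

We give a short, self-contained proof of the full dichotomy. The algorithm is a plain recursion: delete everything reachable from one vertex of the oriented pattern, and continue in each remaining component. It is fast because each such component has a single vertex that reaches its whole boundary. We find this vertex by showing that a certain minimal connected dominating set is a clique. For the lower bound, we give a uniform description of the original reduction that makes it quick to verify.
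\end{abstract}

\section{Introduction}

A homomorphism from a pattern graph $H$ to an input graph $G$ is a map $V(H)\to V(G)$ that sends edges to edges. We write $\Hom_H(G)$ for the number of such maps. Computing this number is a basic task in graph algorithms, not least because subgraph counts are linear combinations of homomorphism counts~\cite{CDM17}. Typically $H$ is small and fixed, while $G$ is large and sparse, and one hopes for a running time close to linear.

A standard measure of sparsity is the \emph{degeneracy}, the largest minimum degree of a subgraph. When it is bounded, near-linear time suffices for cliques and $4$-cycles~\cite{CN85}, for all patterns on at most five vertices~\cite{BPS20}, and for all patterns of DAG treewidth one~\cite{Bre21}. Bera, Pashanasangi, and Seshadhri~\cite{BPS21}, and independently Gishboliner, Levanzov, and Shapira (see the joint paper~\cite{BGL22}), found the exact boundary. It depends only on $\LICL(H)$, the length of a longest induced cycle of $H$, which we take to be $0$ for forests.

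\begin{theorem}[\cite{BPS21}]\label{thm:main}
Fix a pattern $H$. Let $n$, $m$, and $\kappa$ be the number of vertices, the number of edges, and the degeneracy of the input graph $G$.

If $\LICL(H)\le 5$, then $\Hom_H(G)$ can be computed in time $f(\kappa)\cdot m\log n$, for an explicit function $f$.

If $\LICL(H)\ge 6$ and the \TRICONJ holds with constant $\gamma$, then for no function $g:\NN\to\NN$ can $\Hom_H(G)$ be computed in expected time $g(\kappa)\cdot o(m^{1+\gamma})$.
\end{theorem}

The hypothesis in the second part is due to Abboud and Vassilevska Williams.

\begin{conjecture}[\TRICONJ~\cite{AW14}]\label{conj:triangle}
For some constant $\gamma>0$, deciding whether an $m$-edge graph contains a triangle takes expected time $\Omega(m^{1+\gamma})$ on a word RAM with $O(\log n)$-bit words.
\end{conjecture}

The condition in Theorem~\ref{thm:main} is elementary, but the known proofs reach the algorithm only after several intermediate notions. This suggests a question.

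\medskip
\emph{Is there a direct route from the absence of long induced cycles to a fast counting algorithm?}
\medskip

We give such a route, as part of a complete proof of Theorem~\ref{thm:main}. The only outside result we use is that a degeneracy ordering can be found in linear time.

\subsection{Main Ideas}

\mypar{Background for the Upper Bound}
As in earlier work, we orient $G$ acyclically with outdegrees at most $\kappa$, and treat each acyclic orientation of $H$ separately. Let $R(t)$ be the set of pattern vertices reachable from $t$. Once the image of $t$ is fixed, there are few ways to map the rest of $R(t)$. So all homomorphisms defined on $R(t)$ can be listed in linear time, and the difficulty is to combine these lists.

\mypar{From Induced Cycles to Dominating Cliques}
The earlier proofs consider all the sets $R(t)$ together and show that they can be arranged in a tree. We consider one separation at a time. Delete $R(s)$ for some vertex $s$, and let $C$ be a remaining component. It interacts with the rest of the pattern only through its \emph{boundary}, the vertices outside $C$ that it can reach. We show that a single vertex $t\in C$ reaches the entire boundary. We can therefore list the homomorphisms on $R(t)$, group them by their values on the boundary, and recurse on $C\setminus R(t)$.

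To find $t$, take a minimal connected set $K\subseteq C$ that dominates the sources of the boundary. If $K$ is not a clique, it yields an induced path of length at least four between two of these sources, and a path through $R(s)$ closes this into a long induced cycle. So $K$ is a clique, and $t$ is its first vertex in the orientation. This argument is the new part of the paper. It replaces all the structural work of the earlier proofs.

\mypar{The Lower Bound: Three Variables on a Cycle}
We use essentially the reduction of~\cite{BPS21}, but describe it by a single rule. Each vertex of $H$ is labeled with a subset of three variables, which stand for the corners of a triangle. The vertices of the new input graph are the assignments to these labels, and its edges enforce consistency. No case distinction on the length of the cycle is needed.

\section{Related Work}

The original proof~\cite{BPS21} shows that $\LICL(H)\le5$ forces DAG treewidth one, and then applies Bressan's algorithm~\cite{Bre21}. It introduces unique reachability graphs, lifts their cycles to induced cycles of $H$, and runs an exchange argument on partial DAG tree decompositions. The simplest earlier proof we know is that of Bera, Gishboliner, Levanzov, Seshadhri, and Shapira~\cite{BGL22}. It invokes the characterization of $\alpha$-acyclic hypergraphs by two kinds of obstructions~\cite{BFMY83}, converts each kind into a long induced cycle by way of a lemma with a case analysis, and again applies Bressan's algorithm. Its lower bound treats cycles first and passes to general patterns through the linear independence of homomorphism counts. Paul-Pena and Seshadhri build on these methods for sparser graph classes~\cite{PS23} and for hypergraphs~\cite{PS25}. Our proof needs none of these structural results, and it includes the counting algorithm.

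Our main lemma borrows from the theory of domination. Dominating cliques in graphs with no induced path or cycle on five vertices were found by Bacs\'o and Tuza~\cite{BT90} and by Cozzens and Kelleher~\cite{CK90}. Extending a path in a minimal connected dominating set by two private neighbors is a standard step in that area; see Camby and Schaudt~\cite{CS16}. The closest statement we know is due to Chudnovsky, Pilipczuk, Pilipczuk, and Thomass\'e~\cite{CPPT20}: in a graph with no induced cycle of length at least five, an independent subset of a minimal separator has a common neighbor in every full component. We must allow induced $5$-cycles, so we obtain a clique in place of a vertex. In an acyclic orientation, a clique serves equally well.

Our recurrence is the width-one case of Bressan's dynamic program, which is akin to Yannakakis's algorithm for acyclic joins~\cite{Yan81}. Top-down recursion on components is familiar from hypertree decompositions~\cite{GLS02}, and a related divide-and-conquer underlies DAG treedepth~\cite{KKP25}. In the lower bound, the gadget and the use of inclusion-exclusion come from~\cite{BPS21}. The use of a coloring by $H$ and of $\Aut(H)$ is standard in parameterized counting; see, for example,~\cite{DRW19,BR21}.

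\section{Preliminaries}

The pattern $H$ is fixed and has $k$ vertices. Constants in $O(\cdot)$ may depend on $H$. All graphs are simple. Following~\cite{BPS21}, the pattern and the input of a counting algorithm are connected.\footnote{This convention is not essential. The count is multiplicative over the components of $H$ and, for connected $H$, additive over the components of $G$. The lower bound uses the connectivity of $H$ only to split a query into components, which is unnecessary if the algorithm accepts disconnected inputs.} We assume that each has an edge, so $n\le 2m$ and $\kappa\ge1$. The length of a path or cycle is its number of edges.

\mypar{Orientations}
A graph has degeneracy at most $d$ exactly when its vertices can be ordered so that each has at most $d$ later neighbors. Such an ordering with $d=\kappa$ can be computed in time $O(n+m)$~\cite{MB83}. Directing each edge of $G$ toward its later end gives a DAG $\Gdir$ with outdegrees at most $\kappa$.

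A homomorphism of directed graphs sends arcs to arcs. Every homomorphism $H\to G$ is a homomorphism $D\to\Gdir$ for exactly one orientation $D$ of $H$, and $D$ is acyclic because $\Gdir$ is. Hence
\begin{equation}\label{eq:orient}
\Hom_H(G)=\sum_{D}\Hom_D(\Gdir),
\end{equation}
where $D$ ranges over the at most $k!$ acyclic orientations of $H$.

\mypar{Reachability}
Given $D$ and $X\subseteq V(H)$, let $R(X)$ be the set of vertices reachable from $X$ by a directed path, including $X$ itself. We write $R(s)$ for $R(\{s\})$. A set is \emph{closed} if no arc leaves it; every $R(X)$ is closed. The words ``neighbor'', ``connected'', and ``component'' always refer to the undirected graph, and we identify a component with its vertex set.

\section{LICL and the Near-Linear Time Algorithm}

This section proves the first part of Theorem~\ref{thm:main}, with $f(\kappa)=O(\kappa^k)$.

\begin{theorem}\label{thm:upper}
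If $\LICL(H)\le5$, then $\Hom_H(G)$ can be computed deterministically in time $O(\kappa^k m\log n)$.
\end{theorem}

Fix an acyclic orientation $D$ of $H$. We first define the subproblems of the recursion and prove the one structural fact we need about them. We then give the algorithm.

\subsection{Main Technical Lemma}

\begin{definition}[Piece and boundary]
A \emph{piece} is either $V(H)$ or a component of $H-R(s)$ for some vertex $s$. The \emph{boundary} of a piece $C$ is $\partial C=R(C)\setminus C$.
\end{definition}

\begin{observation}\label{obs:piece}
Let $C$ be a component of $H-R(s)$. Every edge with exactly one end in $C$ is directed from $C$ to $\partial C$. Moreover, $\partial C$ is a closed subset of $R(s)$.
\end{observation}

\begin{proof}
The other end of such an edge lies in the closed set $R(s)$, so the edge is directed out of $C$. A directed path that leaves $C$ thus enters $R(s)$ and stays there. Hence $\partial C=R(C)\cap R(s)$, an intersection of closed sets.
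\end{proof}

\begin{lemma}\label{lem:key}
If $\LICL(H)\le5$, then every piece $C$ contains a vertex $t$ with $\partial C\subseteq R(t)$.
\end{lemma}

\begin{proof}
If $C=V(H)$, then $\partial C$ is empty and any $t$ works. So let $C$ be a component of $H-R(s)$. Let $M$ be the set of vertices of $\partial C$ that have no in-neighbor in $\partial C$. Then $M$ is independent, and $\partial C\subseteq R(M)$ since $D$ is acyclic. Each vertex of $M$ has an in-neighbor in $R(C)$, which must lie in $C$.

We can therefore choose an inclusion-minimal nonempty connected set $K\subseteq C$ such that every vertex of $M$ has a neighbor in $K$. If $K$ is a clique, let $t$ be its first vertex in a topological order of $D$. Then $t$ reaches all of $K$, hence all of $M$, hence all of $\partial C$, and we are done.

Suppose that $K$ is not a clique. Take $a,b\in K$ at maximum distance in $H[K]$, and a shortest $a$--$b$ path $P$ in $H[K]$. Its length is at least $2$. The set $K\setminus\{a\}$ is connected, since no shortest path in $H[K]$ from $b$ to another vertex can pass through $a$. By the minimality of $K$, some $x\in M$ has $a$ as its only neighbor in $K$. Symmetrically, some $y\in M$ has $b$ as its only neighbor in $K$. As $x$ and $y$ are distinct and nonadjacent, $xPy$ is an induced path of length at least $4$, with its interior in $C$.

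Since $x,y\in R(s)$, there are directed paths from $s$ to $x$ and from $s$ to $y$. Each meets $\partial C$ only in its last vertex, because $\partial C$ is closed and $x,y$ have no in-neighbor in it. Let $Q$ be a shortest $x$--$y$ path in the subgraph of $H$ induced by the vertices of these two paths. Then $Q$ is an induced path of length at least $2$. Its interior vertices lie in $R(s)\setminus\partial C$, so they are outside $C$ and, by Observation~\ref{obs:piece}, have no neighbor in $C$. Thus $xPy$ and $Q$ form an induced cycle of length at least $6$, a contradiction.
\end{proof}

\subsection{Counting for Patterns with LICL at most Five}

For $X\subseteq V(H)$, let $\Phi(X)$ be the set of homomorphisms $D[X]\to\Gdir$. For a piece $C$ and a map $\alpha:\partial C\to V(G)$, let $N_C(\alpha)$ be the number of maps in $\Phi(R(C))$ that extend $\alpha$. For $C=V(H)$, the only $\alpha$ is the empty map, and $N_C(\alpha)=\Hom_D(\Gdir)$.

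\begin{lemma}\label{lem:rec}
Let $C$ be a piece, let $t\in C$ satisfy $\partial C\subseteq R(t)$, and let $C_1,\dots,C_p$ be the components of $H[C\setminus R(t)]$, where possibly $p=0$. Then each $C_i$ is a piece with $\partial C_i\subseteq R(t)$, and
\begin{equation}\label{eq:rec}
N_C(\alpha)=\sum_{\substack{\varphi\in\Phi(R(t))\\ \varphi|_{\partial C}=\alpha}}\ \prod_{i=1}^{p}N_{C_i}\bigl(\varphi|_{\partial C_i}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
All neighbors of $C$ outside $C$ lie in $\partial C\subseteq R(t)$. So each $C_i$ is a component of $H-R(t)$, and $\partial C_i\subseteq R(t)$ by Observation~\ref{obs:piece}.

The set $R(C)$ is the disjoint union of $R(t),C_1,\dots,C_p$. According to where its tail lies, each arc of $D[R(C)]$ is contained in $R(t)$ or in some $R(C_i)=C_i\cup\partial C_i$. Hence a map $\varphi\in\Phi(R(t))$ is extended to a member of $\Phi(R(C))$ by choosing, independently for each $i$, an extension of $\varphi|_{\partial C_i}$ to a member of $\Phi(R(C_i))$. The product in~\eqref{eq:rec} counts these choices.
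\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Given a piece $C$, the following procedure computes the nonzero values of $N_C$ and stores them in a balanced search tree.
\begin{enumerate}
\item Find $t\in C$ with $\partial C\subseteq R(t)$, which exists by Lemma~\ref{lem:key}.
\item Recursively compute $N_{C_i}$ for each component $C_i$ of $H[C\setminus R(t)]$.
\item For each $\varphi\in\Phi(R(t))$, add $\prod_i N_{C_i}(\varphi|_{\partial C_i})$ to the entry of $N_C$ with key $\varphi|_{\partial C}$.
\end{enumerate}
It is correct by Lemma~\ref{lem:rec}. The $C_i$ are disjoint subsets of $C\setminus\{t\}$, so starting from $V(H)$ there are at most $k$ calls.

To list $\Phi(R(t))$, fix a spanning tree of $D[R(t)]$ directed away from $t$. There are $n$ choices for the image of $t$, and at most $\kappa$ for each other vertex once its parent is mapped. This gives at most $n\kappa^{k-1}$ candidates, and we test each in time $O(\kappa)$ by scanning out-neighbor lists. Keys and counts fit in $O(1)$ words, as counts are at most $n^k$, so each table operation takes time $O(\log n)$. A call therefore costs $O(\kappa^k n\log n)$ outside its recursive calls. Computing $\Gdir$ and summing over $D$ as in~\eqref{eq:orient} gives the stated bound.
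\end{proof}

The structural result at the center of~\cite{BPS21,BGL22}, that $D$ has DAG treewidth one, can be read off from the recursion. We do not need it, but record it for comparison.

\begin{observation}
If $\LICL(H)\le5$, then the sources of $D$ can be arranged in a tree so that, for each vertex $v$, the sources that reach $v$ form a subtree.
\end{observation}

\begin{proof}
No arc enters a piece, so in Step~1 we may replace $t$ by a source that reaches it. Label each call with its $t$. The sets $C\cap R(t)$ of the calls partition $V(H)$, so each source labels exactly one call. If the label of a call reaches $v$, then either this is the unique call with $v\in C\cap R(t)$, or $v\in\partial C$ and the label of the parent call also reaches $v$. So the recursion tree has the required property.
\end{proof}

\section{LICL and the Reduction from Triangle Counting}

This section proves the second part of Theorem~\ref{thm:main}.

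\begin{theorem}\label{thm:lower}
Let $\LICL(H)\ge6$ and $\gamma>0$. If $\Hom_H(\cdot)$ can be computed in expected time $g(\kappa)\cdot o(m^{1+\gamma})$ for some $g:\NN\to\NN$, then the triangles of any $m$-edge graph can be counted in expected time $o(m^{1+\gamma})$.
\end{theorem}

Let $G$ be the graph whose triangles we wish to count, with isolated vertices removed. We build a graph $G_H$ of bounded degeneracy and recover the triangle count from the homomorphism counts of $2^k$ of its induced subgraphs.

\mypar{Construction of $G_H$}
Let $c_1,\dots,c_r$ be an induced cycle of $H$ with $r\ge6$. Give each $h\in V(H)$ a label $L(h)\subseteq\{1,2,3\}$ as follows.
\[
\begin{array}{c|cccccccc}
h & c_1 & c_2 & c_3 & c_4 & c_5 & c_6 & c_7,\dots,c_r & \text{all others}\\ \hline
L(h) & \{1\} & \{1,2\} & \{2\} & \{2,3\} & \{3\} & \{1,3\} & \{1\} & \emptyset
\end{array}
\]
The labeling has three properties, of which the first uses that the cycle has no chord.
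\begin{enumerate}
\item[(I)] For every edge $hh'$ of $H$, one of $L(h)$ and $L(h')$ contains the other.
\item[(II)] For each $i\in\{1,2,3\}$, the vertices whose label contains $i$ form a path in $H$.
\item[(III)] Every two-element subset of $\{1,2,3\}$ is a label.
\end{enumerate}
An \emph{assignment} for $h$ is a map $\alpha:L(h)\to V(G)$ whose image is an edge of $G$ if $|L(h)|=2$. The vertices of $G_H$ are the pairs $(h,\alpha)$, where $\alpha$ is an assignment for $h$. Two vertices $(h,\alpha)$ and $(h',\alpha')$ are adjacent if $hh'\in E(H)$ and $\alpha,\alpha'$ agree on $L(h)\cap L(h')$. For example, if $H$ is the $6$-cycle, then $G_H$ consists of three copies of $V(G)$, joined pairwise by subdivided copies of the edges of $G$.

The projection $\pi(h,\alpha)=h$ is a homomorphism $G_H\to H$. For $U\subseteq V(H)$, let $G_U$ be the subgraph of $G_H$ induced by $\pi^{-1}(U)$.

\subsection{Proof of the Lower Bound}

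\begin{lemma}\label{lem:sparse}
The graph $G_H$ has degeneracy less than $k$ and size $O(m)$, and it can be built in time $O(m)$.
\end{lemma}

\begin{proof}
Each $h$ has $1$, $n$, or $2m$ assignments, so there are $O(m)$ vertices. Order them by nonincreasing $|L(h)|$. If $(h',\alpha')$ is a later neighbor of $(h,\alpha)$, then $L(h')\subseteq L(h)$ by (I), and so $\alpha'=\alpha|_{L(h')}$. Thus $(h,\alpha)$ has at most one later neighbor for each $h'\neq h$, and we can write these down in constant time.
\end{proof}

\begin{lemma}\label{lem:identity}
If $G$ has $T$ triangles, then
\[
\sum_{U\subseteq V(H)}(-1)^{k-|U|}\,\Hom_H(G_U)=6\,|\Aut(H)|\cdot T.
\]
\end{lemma}

\begin{proof}
A homomorphism $\varphi:H\to G_H$ is counted once for each $U$ that contains the image of $\pi\circ\varphi$. Its contributions cancel unless $\pi\circ\varphi$ is onto, in which case it contributes $1$. A surjective homomorphism from a finite graph to itself permutes the vertices, hence also the edges, so it is an automorphism. For each $\rho\in\Aut(H)$, the map $\varphi\mapsto\varphi\circ\rho^{-1}$ is a bijection between the homomorphisms with $\pi\circ\varphi=\rho$ and those with $\pi\circ\varphi=\mathrm{id}$. It remains to show that there are $6T$ of the latter.

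Such a homomorphism has the form $h\mapsto(h,\alpha_h)$. By (II) and the adjacency rule, $\alpha_h(i)$ is the same vertex $u_i$ for all $h$ with $i\in L(h)$. By (III), the vertices $u_1,u_2,u_3$ are pairwise adjacent. Conversely, each ordered triangle $(u_1,u_2,u_3)$ of $G$ comes from exactly one such homomorphism, namely the one with $\alpha_h(i)=u_i$. There are $6T$ ordered triangles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Build the $2^k$ graphs $G_U$ and split them into components, in time $O(m)$. Since $H$ is connected, $\Hom_H(G_U)$ is the sum of the counts for the components of $G_U$ that have an edge. Run the assumed algorithm on each of these, and obtain $T$ from Lemma~\ref{lem:identity}.

By Lemma~\ref{lem:sparse}, the queries have $O(m)$ edges in total and degeneracy less than $k$, so $g(\kappa)$ is bounded on them. Hence for each $\varepsilon>0$ there is a constant $c_\varepsilon$ such that a query with $x$ edges takes expected time at most $\varepsilon x^{1+\gamma}+c_\varepsilon$. The total expected time is $O(\varepsilon m^{1+\gamma}+(1+c_\varepsilon)m)$, with a hidden constant independent of $\varepsilon$. As $\varepsilon$ is arbitrary, this is $o(m^{1+\gamma})$.
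\end{proof}

Counting triangles also detects them, so the conclusion of Theorem~\ref{thm:lower} contradicts Conjecture~\ref{conj:triangle} when $\gamma$ is the constant of that conjecture. Together with Theorem~\ref{thm:upper}, this proves Theorem~\ref{thm:main}.

\section{Conclusion}

The threshold of six has a simple origin on each side of the dichotomy. In the algorithm, a minimal dominating set that is not a clique supplies two edges of an induced cycle, its private neighbors supply two more, and the return path supplies another two. In the reduction, six vertices are needed to carry three variables and their three pairs.

It is asked in~\cite{BPS21} which patterns can be counted in quadratic time. Lemma~\ref{lem:rec} has an evident analogue in which two vertices jointly reach the boundary of a component. It would be interesting to know whether a domination argument can describe the patterns for which such pairs always exist.

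\begin{thebibliography}{BFMY83}

\bibitem[AW14]{AW14}
A.~Abboud and V.~Vassilevska Williams.
Popular conjectures imply strong lower bounds for dynamic problems.
In \emph{FOCS}, 2014.

\bibitem[BFMY83]{BFMY83}
C.~Beeri, R.~Fagin, D.~Maier, and M.~Yannakakis.
On the desirability of acyclic database schemes.
\emph{J. ACM}, 30, 1983.

\bibitem[BGL$^+$22]{BGL22}
S.~K. Bera, L.~Gishboliner, Y.~Levanzov, C.~Seshadhri, and A.~Shapira.
Counting subgraphs in degenerate graphs.
\emph{J. ACM}, 69, 2022. arXiv:2010.05998.

\bibitem[BPS20]{BPS20}
S.~K. Bera, N.~Pashanasangi, and C.~Seshadhri.
Linear time subgraph counting, graph degeneracy, and the chasm at size six.
In \emph{ITCS}, 2020.

\bibitem[BPS21]{BPS21}
S.~K. Bera, N.~Pashanasangi, and C.~Seshadhri.
Near-linear time homomorphism counting in bounded degeneracy graphs: The barrier of long induced cycles.
In \emph{SODA}, 2021. arXiv:2010.08083.

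\bibitem[BR21]{BR21}
M.~Bressan and M.~Roth.
Exact and approximate pattern counting in degenerate graphs: New algorithms, hardness results, and complexity dichotomies.
In \emph{FOCS}, 2021. arXiv:2103.05588.

\bibitem[Bre21]{Bre21}
M.~Bressan.
Faster algorithms for counting subgraphs in sparse graphs.
\emph{Algorithmica}, 83, 2021. arXiv:1805.02089.

\bibitem[BT90]{BT90}
G.~Bacs\'o and Zs.~Tuza.
Dominating cliques in $P_5$-free graphs.
\emph{Period. Math. Hungar.}, 21, 1990.

\bibitem[CDM17]{CDM17}
R.~Curticapean, H.~Dell, and D.~Marx.
Homomorphisms are a good basis for counting small subgraphs.
In \emph{STOC}, 2017.

\bibitem[CK90]{CK90}
M.~B. Cozzens and L.~L. Kelleher.
Dominating cliques in graphs.
\emph{Discrete Math.}, 86, 1990.

\bibitem[CN85]{CN85}
N.~Chiba and T.~Nishizeki.
Arboricity and subgraph listing algorithms.
\emph{SIAM J. Comput.}, 14, 1985.

\bibitem[CPPT20]{CPPT20}
M.~Chudnovsky, M.~Pilipczuk, M.~Pilipczuk, and S.~Thomass\'e.
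On the maximum weight independent set problem in graphs without induced cycles of length at least five.
\emph{SIAM J. Discrete Math.}, 34, 2020. arXiv:1903.04761.

\bibitem[CS16]{CS16}
E.~Camby and O.~Schaudt.
A new characterization of $P_k$-free graphs.
\emph{Algorithmica}, 75, 2016. arXiv:1402.7213.

\bibitem[DRW19]{DRW19}
H.~Dell, M.~Roth, and P.~Wellnitz.
Counting answers to existential questions.
In \emph{ICALP}, 2019.

\bibitem[GLS02]{GLS02}
G.~Gottlob, N.~Leone, and F.~Scarcello.
Hypertree decompositions and tractable queries.
\emph{J. Comput. System Sci.}, 64, 2002.

\bibitem[KKP25]{KKP25}
B.~Komarath, A.~Kumar, and A.~Pareek.
Counting patterns in degenerate graphs in constant space.
arXiv:2511.04258, 2025.

\bibitem[MB83]{MB83}
D.~W. Matula and L.~L. Beck.
Smallest-last ordering and clustering and graph coloring algorithms.
\emph{J. ACM}, 30, 1983.

\bibitem[PS23]{PS23}
D.~Paul-Pena and C.~Seshadhri.
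A dichotomy hierarchy characterizing linear time subgraph counting in bounded degeneracy graphs.
arXiv:2311.09584, 2023.

\bibitem[PS25]{PS25}
D.~Paul-Pena and C.~Seshadhri.
Near-linear time subhypergraph counting in bounded degeneracy hypergraphs.
arXiv:2510.16330, 2025.

\bibitem[Yan81]{Yan81}
M.~Yannakakis.
Algorithms for acyclic database schemes.
In \emph{VLDB}, 1981.

\end{thebibliography}

\end{document}
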